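\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Eadd}{\mathbf{E}^{\boxplus}_{a,b}}
\newcommand{\Emul}{\mathbf{E}^{\boxtimes}_{a,b}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Positivity for $\beta$-sums and $\beta$-products]{Positivity for $\beta$-Sums and $\beta$-Products of Matrices via Intertwining Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

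\begin{abstract}
For general $\beta$, the spectrum of a sum or product of two invariant random matrices is defined only as a linear functional. For all $\beta>0$ and all sizes, we prove that its one-point function is a probability measure, and that each ordered eigenvalue of a sum has a genuine distribution. We deduce the positivity conjecture for the high temperature convolution. We also show that Bessel functions of type $B$ satisfy a positive Sonine formula exactly on the Wallach set, for every value of the Jack parameter. The proofs rest on master relations between Markov links, which we check on Jack polynomials.
\end{abstract}

\keywords{$\beta$-addition, Jack polynomials, intertwining, $\gamma$-convolution, Dirichlet means, Sonine formula}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of random matrix theory extends from real, complex and quaternionic matrices to an arbitrary parameter $\beta>0$, once spherical functions are replaced by Jack polynomials and multivariate Bessel functions. In particular, one can add and multiply ``$\beta$-matrices'' with prescribed eigenvalues, see \cite{GM} and, for recent use, \cite{PX}. These operations are defined by product formulas, so their outcome is a linear functional on symmetric polynomials. That this functional is a probability measure is a long-standing conjecture, which goes back to Stanley \cite{St} for Jack polynomials and to R\"osler \cite{Ro1} for Bessel functions. It is known for $\beta=1,2,4$, for $2\times2$ matrices, and for special summands such as matrices of rank one and Gaussian ensembles.

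Two other positivity questions have been open because this conjecture was not available. The first concerns the regime $\beta N\to2\gamma$, in which $\beta$-addition becomes a deterministic operation between classical and free convolution. It was introduced by Mergny and Potters \cite{MP} and by Benaych-Georges, Cuenca and Gorin \cite{BCG}, and it is conjectured to preserve probability measures. The second, left open by R\"osler and Voit \cite{RV1, RV2}, asks when a Bessel function of type $B$ is an average of Bessel functions with a smaller multiplicity.

In this paper we settle both questions. We also prove, for all $\beta$ and $N$ and arbitrary spectra, that the $\beta$-sum is positive on linear statistics and on observables attached to a single energy. We do not prove the full positivity conjecture, which concerns the joint law of all the eigenvalues.

Our approach is modelled on the method of intertwiners of Borodin and Olshanski \cite{BO}, in the form given to it by Cuenca \cite{C}. In \cite{C}, a master relation between Markov links and dynamics is reduced to an identity for a basis of symmetric polynomials that is coherent under the links. We use the same reduction for a different purpose. The object to be intertwined is now an algebraically defined kernel, not known to be positive. The master relation writes it as a composition of Markov links, and positivity is inherited from the links.

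Two ingredients are specific to our problem. First, we use a family of links with a movable pole, which are random versions of Laguerre's polar derivative. Second, we let these links act on \emph{complex} configurations. There they have no matrix meaning, but they keep the points inside a given disc and preserve holomorphy, and this is all we need.

\subsection{$\beta$-sums and $\beta$-products}

Let $\theta=\beta/2$. Let $\Omega_\lambda$ be the Jack polynomial in $N$ variables, normalized by $\Omega_\lambda(1,\dots,1)=1$, and let $B_a(x)$ be the Bessel function of type $A$, see Section \ref{sec:jack}. For $a,b\in\C^N$, two linear functionals on symmetric polynomials in $c=(c_1,\dots,c_N)$ are defined by
\begin{equation}\label{eq:def}
\Eadd[B_c(x)]=B_a(x)B_b(x),\qquad \Emul[\Omega_\lambda(c)]=\Omega_\lambda(a)\Omega_\lambda(b).
\end{equation}
The first equality is one of power series in $x$. For $\beta=1,2,4$, these functionals average over the eigenvalues of $A+UBU^*$ and $AUBU^*$, where $A,B$ have spectra $a,b$ and $U$ is Haar distributed. For real $a,b$ and any $\beta$, the functional $\Eadd$ is given by a compactly supported symmetric distribution on $\R^N$, see \cite{Tr, dJ}.

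For $z\in\R$, put
\[
n_z(c)=\#\{i:c_i>z\},\qquad D_z(c)=\prod_{i=1}^N|z-c_i|.
\]
The function $D_z^s\mathbf 1_{\{n_z=k\}}$ is of class $C^p$ when $\re s>p$, so $\Eadd$ can be applied to it when $\re s$ is large.

\subsection{High temperature convolution}

Fix $\gamma>0$, and let $\mathcal M$ be the set of probability measures $\sigma$ on $\R$ with $\int\log(1+|x|)\sigma(dx)<\infty$. The \emph{Dirichlet mean} of $\sigma\in\mathcal M$ is $X_\sigma=\sum_i w_i\xi_i$, where $(w_i)$ is Poisson--Dirichlet with parameter $\gamma$ and the $\xi_i$ are independent with law $\sigma$. The series converges absolutely \cite{FT}, and the Markov--Krein identity holds \cite{CR}:
\begin{equation}\label{eq:MK}
\E(z-X_\sigma)^{-\gamma}=\exp\Big(-\gamma\int\log(z-x)\,\sigma(dx)\Big),\qquad \im z>0.
\end{equation}
For compactly supported $\sigma,\tau$, the $\gamma$-convolution $\sigma\boxplus_\gamma\tau$ of \cite{MP, BCG} is the formal moment sequence that corresponds under (\ref{eq:MK}) to the sum of independent copies of $X_\sigma$ and $X_\tau$. The conjecture says that this sequence comes from a probability measure.

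\subsection{Sonine formulas}

Write $(s)_\lambda=\prod_{(i,j)\in\lambda}(s+j-1-\theta(i-1))$. The Bessel function of type $B_N$ with multiplicity $k=(k_1,k_2)$, $k_1\ge0$, $k_2>0$, is
\begin{equation}\label{eq:besselB}
J_k(x,y)=\sum_\lambda\frac{\Omega_\lambda(x^2/2)\,P_\lambda(y^2/2)}{(\mu)_\lambda H'_\lambda},\qquad \theta=k_2,\quad \mu=k_1+(N-1)k_2+\tfrac12,
\end{equation}
see \cite{RV1} and the notation of Section \ref{sec:jack}. A \emph{positive Sonine formula} with shift $h\geq0$ is a family of probability measures $m_x$, $x\in\R^N$, such that
\begin{equation}\label{eq:sonine}
J_{(k_1+h,k_2)}(x,y)=\int J_{(k_1,k_2)}(\xi,y)\,m_x(d\xi)\quad\text{for all }y\in\R^N.
\end{equation}
R\"osler and Voit found a necessary condition on $h$ in \cite{RV1}. In \cite{RV2} they proved existence for $h\in k_2\mathbb Z_{\ge0}$, and for $h>(N-1)k_2$ in the matrix cases $k_2=\frac12,1,2$.

\subsection{The main theorems}

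The parameters $\beta>0$ and $N\ge1$ are arbitrary.

\begin{thm}\label{thm:onepoint}
In each of the following cases, there is a probability measure $\rho$ such that $\EE[\frac1N\sum_ic_i^n]=\int x^n\rho(dx)$ for all $n\ge0$.
\begin{enumerate}
\item $\EE=\Eadd$ and $a,b\in\R^N$. Then $\rho$ lives on the convex hull of the points $a_i+b_j$.
\item $\EE=\Emul$, $a\in\R^N$ and $b\in(0,\infty)^N$. Then $\rho$ lives on the convex hull of the points $a_ib_j$.
\item $\EE=\Emul$ and all $|a_i|=|b_j|=1$. Then $\rho$ lives on the unit circle.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:energy}
Let $a,b\in\R^N$. For each real $z$ not of the form $a_i+b_j$, there are random variables $\nu_z\in\{0,\dots,N\}$ and $\delta_z>0$, with $\delta_z$ bounded, such that
\[
\Eadd\big[D_z^s\mathbf 1_{\{n_z=k\}}\big]=\E\big[\delta_z^s\mathbf 1_{\{\nu_z=k\}}\big]
\]
for all $k$ and all $s$ with $\re s$ large. For $1\le k\le N$, the function $z\mapsto\PP(\nu_z\ge k)$ is nonincreasing and goes from $1$ to $0$.
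\end{thm}

Thus the $k$-th largest eigenvalue of a $\beta$-sum has a genuine law, whose tail at $z$ is $\PP(\nu_z\ge k)$. Whenever $\Eadd$ is a signed measure, letting $s\downarrow0$ shows that this law is its $k$-th ordered marginal.

\begin{thm}\label{thm:gamma}
Let $\gamma>0$ and $\sigma,\tau\in\mathcal M$, and let $X_\sigma,X_\tau$ be independent. There is a unique $\rho\in\mathcal M$ such that $X_\sigma+X_\tau$ has the law of $X_\rho$. If $\sigma,\tau$ are compactly supported, then so is $\rho$, and hence $\sigma\boxplus_\gamma\tau$ is a probability measure. If $\tau$ lives on $[0,\infty)$, the same statements hold for the product $X_\sigma X_\tau$.
\end{thm}

\begin{thm}\label{thm:sonine}
Let $\mu>(N-1)\theta$ and $h\ge0$. The following are equivalent.
\begin{enumerate}
\item For every $x\in[0,\infty)^N$, there is a random $c\in[0,\infty)^N$ with $\E\,\Omega_\lambda(c)=\dfrac{(\mu)_\lambda}{(\mu+h)_\lambda}\Omega_\lambda(x)$ for all $\lambda$.
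\item $h$ belongs to the Wallach set $\{0,\theta,\dots,(N-1)\theta\}\cup((N-1)\theta,\infty)$.
\end{enumerate}
In particular, for all $k_1\ge0$ and $k_2>0$, the positive Sonine formula (\ref{eq:sonine}) exists if and only if $h$ is in the Wallach set with $\theta=k_2$.
\end{thm}

For $h>(N-1)\theta$, the ratio $(\mu)_\lambda/(\mu+h)_\lambda$ is the average of $\Omega_\lambda$ over a Jacobi $\beta$-ensemble \cite{Ka}. So Theorem \ref{thm:sonine} also gives the full positivity of the $\beta$-product of a nonnegative spectrum with any Jacobi $\beta$-ensemble. The corresponding Wallach set theorem for Riesz distributions is due to R\"osler \cite{Ro2}.

\begin{rem}\label{rem:classical}
Our construction interpolates between two classical results. At $\beta=\infty$ it is the usual proof of Grace's apolarity theorem by repeated polar derivatives, see \cite{RaSc}. At high temperature, case (3) of Theorem \ref{thm:onepoint} turns into the convolution theorem for starlike functions of order $1-\gamma/2$. For $\gamma=2$ this is the P\'olya--Schoenberg conjecture, proved by Ruscheweyh and Sheil-Small \cite{RS}, and the general case is due to Suffridge \cite{Su}, see also \cite{Ru}. A version for the slit plane, which amounts to the product statement of Theorem \ref{thm:gamma} for measures on $[0,1]$, is in \cite{RSS}. The additive statement can also be reached from those theorems by a scaling limit, though we have not seen this connection made. They say nothing about finite $N$, and our proofs do not use them.
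\end{rem}

\subsection{Conventions}

\begin{enumerate}
\item The symbol $\EE$ denotes one of the functionals (\ref{eq:def}), while $\E$ and $\PP$ always refer to true probability measures.
\item Operations on vectors, such as $z-b$, $1/y$ and $x^2$, act coordinatewise. We write $\|a\|=\max_i|a_i|$ and $p_1(x)=\sum_ix_i$.
\item Powers and logarithms are principal branches. On the closed upper half-plane, arguments are taken in $[0,\pi]$.
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{sec:jack} recalls Jack polynomials and introduces the kernel $K_s$. The links are defined in Section \ref{sec:links}, and Section \ref{sec:master} proves the master relation between them and $K_s$. Theorems \ref{thm:onepoint} and \ref{thm:energy} are proved in Section \ref{sec:finite}, Theorem \ref{thm:gamma} in Section \ref{sec:hightemp}, and Theorem \ref{thm:sonine} in Section \ref{sec:sonine}. Appendix \ref{app:kernel} derives the identities for $K_s$, and Appendix \ref{app:boundary} contains two analytic lemmas.

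\section{Generalities on Jack Polynomials}\label{sec:jack}

\subsection{Jack polynomials and Bessel functions}

We follow \cite[Ch. VI.10]{M}, with $\alpha=1/\theta$. Let $P_\lambda$ be the monic Jack polynomials and $Q_\lambda$ the dual basis. There are positive hook products $H_\lambda,H'_\lambda$ such that
\[
Q_\lambda=\frac{H_\lambda}{H'_\lambda}P_\lambda,\qquad P_\lambda(1^N)=\frac{(N\theta)_\lambda}{H_\lambda},\qquad Q_\lambda(1^N)=\frac{(N\theta)_\lambda}{H'_\lambda},\qquad \Omega_\lambda=\frac{P_\lambda}{P_\lambda(1^N)}.
\]
The coefficients of $P_\lambda$ are nonnegative, and $P_\lambda$ tends to the monomial symmetric function $m_\lambda$ as $\theta\to0$. The Cauchy identity and the binomial series are
\begin{equation}\label{eq:cauchy}
\sum_\lambda P_\lambda(u)Q_\lambda(a)=\prod_{l,i}(1-u_la_i)^{-\theta},\qquad \sum_\lambda\frac{(s)_\lambda}{H'_\lambda}P_\lambda(u)=\prod_l(1-u_l)^{-s}.
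\end{equation}
The Bessel function of type $A$ is the entire function
\begin{equation}\label{eq:bessel}
B_a(x)=\sum_{\ell(\lambda)\le N}\frac{\Omega_\lambda(a)P_\lambda(x)}{H'_\lambda}=\sum_{\ell(\lambda)\le N}\frac{Q_\lambda(a)P_\lambda(x)}{(N\theta)_\lambda}.
\end{equation}
It satisfies $B_{a+\zeta}(x)=e^{\zeta p_1(x)}B_a(x)$ for $\zeta\in\C$, see \cite{OO}.

\subsection{The kernel $K_s$}

For $a,b\in\C^N$ and $s\in\C$, define
\[
K_s(a;b)=\sum_{\ell(\lambda)\le N}\frac{(s)_\lambda}{H'_\lambda}\,\Omega_\lambda(a)P_\lambda(b).
\]
This is symmetric in $a$, in $b$, and under the exchange of $a$ and $b$. We have $|(s)_\lambda|\le(|s|+2N\theta)_\lambda$, so by (\ref{eq:cauchy}) the series converges absolutely for $\|a\|\|b\|<1$. For $\beta=1,2,4$, it is the average of $\det(1-AUBU^*)^{-s}$.

\begin{prop}\label{prop:kernel}
The following identities of power series hold for every $s\in\C$:
\begin{gather}
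K_s(a;b+\zeta)=\prod_i(1-\zeta a_i)^{-s}\,K_s\Big(\frac{a}{1-\zeta a};b\Big),\label{eq:cov}\\
\Emul\prod_i(1-tc_i)^{-s}=K_s(a;tb),\label{eq:mul}\\
\Eadd\prod_i(1-tc_i)^{-s}=\prod_j(1-tb_j)^{-s}\,K_s\Big(a;\frac{t}{1-tb}\Big).\label{eq:add}
\end{gather}
\end{prop}

These are consequences of a known Laplace transform formula, and we derive them in Appendix \ref{app:kernel}.

We also need an operator form of (\ref{eq:cov}). On symmetric power series in $u=(u_1,\dots,u_N)$, let $T_s$ be the operator $P_\lambda\mapsto(s)_\lambda P_\lambda$. It is invertible for $s>(N-1)\theta$. For a fixed $\zeta\in\C$, let $M_s$ be multiplication by $\prod_l(1-\zeta u_l)^{-s}$, and let $V$ be multiplication by $e^{\zeta p_1(u)}$.

\begin{lem}\label{lem:star}
For $s,s'>(N-1)\theta$, we have $T_s^{-1}M_{s-s'}T_{s'}=V\,T_s^{-1}T_{s'}\,V^{-1}$.
\end{lem}

\begin{proof}
Let $S$ be the substitution $u\mapsto u/(1-\zeta u)$. Since $K_s(u;b)=(T_sB_b)(u)$ and $B_{b+\zeta}=VB_b$, identity (\ref{eq:cov}) says that $T_sVB_b=M_sST_sB_b$. Comparing the coefficients of $\Omega_\lambda(b)$, we get $M_sS=T_sVT_s^{-1}$. Therefore
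\[
M_{s-s'}=(M_sS)(M_{s'}S)^{-1}=T_sVT_s^{-1}T_{s'}V^{-1}T_{s'}^{-1}.\qedhere
\]
\end{proof}

\section{The Links}\label{sec:links}

\subsection{The Dixon--Anderson link}

Let $a\in\C^n$, and let $w=(w_1,\dots,w_n)$ have the Dirichlet distribution with positive parameters $\alpha=(\alpha_1,\dots,\alpha_n)$. The link sends $a$ to the roots $r_1,\dots,r_{n-1}$ of the monic polynomial
\begin{equation}\label{eq:DA}
\sum_{i=1}^nw_i\prod_{j\ne i}(x-a_j).
\end{equation}
The roots lie in the convex hull of the $a_i$. Indeed, a root $r$ distinct from all $a_i$ satisfies $\sum_iw_i(r-a_i)/|r-a_i|^2=0$.

Suppose that all $\alpha_i=\theta$. For distinct real $a_i$, the density of the roots was found by Dixon and Anderson \cite{Di, An}. In terms of it, the integral formula of Okounkov and Olshanski \cite[Sec. 6]{OO} is the \emph{coherence relation}
\begin{equation}\label{eq:coherence}
\E\,\Omega_\lambda(r_1,\dots,r_{n-1})=\Omega_\lambda(a_1,\dots,a_n),\qquad\ell(\lambda)\le n-1.
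\end{equation}
Both sides are polynomials in $a$, so (\ref{eq:coherence}) holds for all $a\in\C^n$.

For general weights, put $\Pi(a,\alpha)=\prod_{l=1}^N\prod_i(1-u_la_i)^{-\alpha_i}$. We write $\Pi(a,\theta)$ when all weights equal $\theta$.

\begin{prop}\label{prop:weighted}
If $A=\sum_i\alpha_i>(N-1)\theta$, then, as power series in $u$,
\[
\Pi(a,\alpha-\theta)\;\E\,\Pi(r,\theta)=T_{A-\theta}T_A^{-1}\,\Pi(a,\alpha).
\]
\end{prop}

\begin{proof}
The coefficients of both sides are rational in $\alpha$. So we may assume that $\alpha_i=m_i\theta$, where the $m_i$ are positive integers with sum $m>N$. Apply the link with equal weights $\theta$ to the vector $\tilde a\in\C^m$ in which $a_i$ is repeated $m_i$ times. Sums of Dirichlet coordinates are again Dirichlet. Hence the resulting roots $\tilde r$ are the points $a_i$, repeated $m_i-1$ times, together with the roots $r$ of (\ref{eq:DA}). By (\ref{eq:coherence}),
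\[
\E\,Q_\lambda(\tilde r)=\frac{(A-\theta)_\lambda}{(A)_\lambda}\,Q_\lambda(\tilde a),\qquad \ell(\lambda)\le N.
\]
Multiply by $P_\lambda(u)$ and sum, using (\ref{eq:cauchy}).
\end{proof}

\subsection{Links with a pole}

Let $a\in\C^n$ and $y\in\C$, and let $w$ be Dirichlet with parameters $(\theta,\dots,\theta)$. Consider the polynomial
\begin{equation}\label{eq:polar}
q(x)=\sum_{i=1}^nw_i(y-a_i)\prod_{j\ne i}(x-a_j).
\end{equation}
Its coefficient of $x^{n-1}$ is the \emph{pivot} $d=y-\sum_iw_ia_i$. When $d\ne0$, let $a'=(a'_1,\dots,a'_{n-1})$ be the roots of $q$. We call $a\mapsto a'$ the \emph{link with pole $y$}. Evaluating $q$ at $y$ gives
\begin{equation}\label{eq:pivot}
d\prod_{j=1}^{n-1}(y-a'_j)=\prod_{i=1}^n(y-a_i).
\end{equation}

\begin{lem}\label{lem:laguerre}
Let $\Delta$ be a closed disc or a closed half-plane that contains all $a_i$ and does not contain $y$. Then $d\neq0$, and all $a'_j$ belong to $\Delta$.
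\end{lem}

\begin{proof}
The point $\sum_iw_ia_i$ lies in $\Delta$, so $d\ne0$. By (\ref{eq:pivot}), $a'_j\ne y$. The map $\varphi(x)=1/(y-x)$ sends $\Delta$ onto a convex set, and
\[
\sum_iw_i\prod_{j\ne i}\big(\varphi(x)-\varphi(a_j)\big)=\frac{q(x)}{(y-x)^{n-1}\prod_i(y-a_i)}.
\]
So each $\varphi(a'_j)$ is a root of a polynomial of the form (\ref{eq:DA}), and lies in the convex hull of the points $\varphi(a_i)$.
\end{proof}

\begin{df}\label{def:chain}
For $a,y\in\C^N$, apply to $a$ the links with poles $y_1,\dots,y_N$ in turn, with independent Dirichlet vectors. Denote the successive pivots by $d_1,\dots,d_N$. The last one is $d_N=y_N-X$, where $X$ is the single point left after $N-1$ steps. The variables $d_1,\dots,d_{N-1}$ and $X$ do not depend on $y_N$.
\end{df}

Since $w$ is exchangeable, the law of the chain does not depend on how the roots are numbered at each step.

Let $\UU$ be the open set of pairs $(a,y)$ for which some closed disc contains all $a_i$ and no $y_j$. It includes the pairs that are strictly separated by a line, and in particular the convex set
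\[
\VV=\{(a,y):\max_i\im a_i<\min_j\im y_j\}.
\]
By Lemma \ref{lem:laguerre}, the chain is well defined on $\UU$, and on $\VV$ all pivots have positive imaginary part.

\begin{lem}\label{lem:holo}
The function $G(a;y)=\E[1/d_N]$ is holomorphic on $\UU$. For every $s\in\C$, the function $\Phi_s(a;y)=\E\prod_kd_k^{\,s}$ is holomorphic on $\VV$.
\end{lem}

\begin{proof}
Both functions are symmetric in $a$. We use induction on $N$, the case $N=1$ being clear. We have
\begin{equation}\label{eq:recursion}
G(a;y)=\E\,G(a';y_2,\dots,y_N),\qquad\Phi_s(a;y)=\E\big[d_1^{\,s}\,\Phi_s(a';y_2,\dots,y_N)\big].
\end{equation}
By Lemma \ref{lem:laguerre}, the new arguments lie in the corresponding domain for $N-1$. A symmetric holomorphic function of $a'$ is a holomorphic function of the coefficients of $q/d_1$. These coefficients are holomorphic in $(a,y_1)$, and jointly continuous as $w$ ranges over the closed simplex. Averaging over $w$ preserves holomorphy.
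\end{proof}

\section{The Master Relation}\label{sec:master}

The next theorem states that the link with pole $y_1$, weighted by a power of its pivot, intertwines the kernels $K_s$ at levels $N$ and $N-1$.

\begin{thm}\label{thm:master}
Let $s\in\C$ and $a,y\in\C^N$, with $\|a\|/\min_j|y_j|$ small enough. Then
\begin{equation}\label{eq:master}
K_s\big(a;y_1^{-1},\dots,y_N^{-1}\big)=\E\Big[(d_1/y_1)^{-s}\,K_s\big(a';y_2^{-1},\dots,y_N^{-1}\big)\Big],
\end{equation}
where $K_s=1$ in zero variables. Consequently,
\begin{equation}\label{eq:product}
K_s(a;1/y)=\E\prod_{k=1}^N(d_k/y_k)^{-s}.
\end{equation}
\end{thm}

\begin{proof}
Both sides are invariant under $(a,y)\mapsto(ta,ty)$, so we may assume that $a$ and $b=1/y$ are both small. Put $\zeta=b_1$ and $b'=(b_2,\dots,b_N)$. For $N=1$, both sides equal $(1-ab)^{-s}$, so let $N\ge2$.

\textbf{Step 1.} We first treat a pole at infinity. We have $P_\lambda(0,b')=P_\lambda(b')$, and this vanishes when $\ell(\lambda)=N$. Applying the coherence relation (\ref{eq:coherence}) to each term of the series gives
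\begin{equation}\label{eq:infinity}
K_s(a;0,b')=\E\,K_s(r;b'),
\end{equation}
where $r$ is obtained from $a$ by the link (\ref{eq:DA}) with equal weights $\theta$.

\textbf{Step 2.} We now move the pole. Write $\widehat x=x/(1-\zeta x)$. Then
\[
\sum_iw_i\prod_{j\ne i}(\widehat x-\widehat{a_j})=\frac{\zeta\,q(x)}{(1-\zeta x)^{N-1}\prod_i(1-\zeta a_i)},
\]
where $q$ is the polynomial (\ref{eq:polar}) with pole $y_1=1/\zeta$. So the link (\ref{eq:DA}) sends $\widehat a$ to $\widehat{a'}$. Using (\ref{eq:cov}) at level $N$, then (\ref{eq:infinity}), and then (\ref{eq:cov}) at level $N-1$, we obtain
\begin{align*}
K_s(a;b)&=\prod_i(1-\zeta a_i)^{-s}\,K_s(\widehat a;0,b'-\zeta)=\prod_i(1-\zeta a_i)^{-s}\;\E\,K_s(\widehat{a'};b'-\zeta)\\
&=\E\Big[\prod_i(1-\zeta a_i)^{-s}\prod_j(1-\zeta a'_j)^{s}\,K_s(a';b')\Big].
\end{align*}
By (\ref{eq:pivot}), the factor in front of $K_s(a';b')$ is $(\zeta d_1)^{-s}$. This proves (\ref{eq:master}).

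\textbf{Step 3.} Lemma \ref{lem:laguerre} gives $\|a'\|\le\|a\|$, so we can iterate (\ref{eq:master}) to get (\ref{eq:product}).
\end{proof}

\begin{rem}
For $\beta=1,2,4$ and real $a,y$, the chain is Gaussian elimination for the matrix $\operatorname{diag}(y)-UAU^*$, and the $d_k$ are its pivots. An elliptic counterpart of (\ref{eq:master}) is the branching rule for Rains's interpolation kernel \cite{Ra2}. What matters here is the probabilistic form of the relation, which survives for complex arguments. The left side of (\ref{eq:product}) is symmetric in $y$, so any one of the poles may be used last.
\end{rem}

\section{Positivity for Finite $N$}\label{sec:finite}

\subsection{The one-point function}

\begin{proof}[Proof of Theorem \ref{thm:onepoint}]
\textbf{Step 1.} Let $X_j$ be the point left after applying to $a$ the links with poles $y_k$, $k\ne j$, and put
\[
G_j(a;y)=\E\,\frac1{y_j-X_j}.
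\]
By Lemma \ref{lem:holo}, each $G_j$ is holomorphic on $\UU$. For large $y$, define $U(a;y)=-\partial_sK_s(a;1/y)|_{s=0}$. By (\ref{eq:product}), $U=\E\sum_k\log(d_k/y_k)$. Only the last term depends on $y_N$, so $\partial U/\partial y_N=G_N-1/y_N$. Since $U$ is symmetric in $y$,
\begin{equation}\label{eq:gradient}
\frac{\partial U}{\partial y_j}=G_j(a;y)-\frac1{y_j},\qquad j=1,\dots,N.
\end{equation}

\textbf{Step 2.} Differentiate (\ref{eq:add}) and (\ref{eq:mul}) in $s$ at $s=0$, with $t=1/z$. For large $z$,\[
\Eadd\sum_i\log\Big(1-\frac{c_i}z\Big)=\sum_j\log\Big(1-\frac{b_j}z\Big)+U(a;z-b),\qquad\Emul\sum_i\log\Big(1-\frac{c_i}z\Big)=U(a;z/b).
\]
Differentiating in $z$ and using (\ref{eq:gradient}), we find
\begin{align}
\Eadd\sum_i\frac1{z-c_i}&=\sum_jG_j(a;z-b)=\sum_j\E\,\frac1{z-b_j-X_j},\label{eq:subadd}\\
\Emul\sum_i\frac1{z-c_i}&=\sum_j\frac{G_j(a;z/b)}{b_j}=\sum_j\E\,\frac1{z-b_jX_j}.\label{eq:submul}
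\end{align}
The left sides are understood as series in $1/z$. Let $g(z)$ be the right side divided by $N$. It is defined and holomorphic wherever $(a,z-b)$, respectively $(a,z/b)$, belongs to $\UU$. Its expansion at infinity is $\sum_{n\ge0}\EE[\frac1N\sum_ic_i^n]\,z^{-n-1}$.

\textbf{Step 3.} In cases (1) and (2), let $I$ be the interval in the statement. For $z\notin I$, the poles are strictly separated from $a$ by a line. So $g$ is holomorphic on $\C\setminus I$, and $g(\bar z)=\overline{g(z)}$ because its expansion has real coefficients. If $\im z>0$, all poles lie in the upper half-plane. Then $\im X_j\le0$ by Lemma \ref{lem:laguerre}, and therefore $\im g(z)<0$. Since $zg(z)\to1$, Nevanlinna's theorem gives $g(z)=\int(z-x)^{-1}\rho(dx)$ for a probability measure $\rho$. By Stieltjes inversion, $\rho$ lives on $I$.

In case (3), $g$ is holomorphic for $|z|>1$, and there $|X_j|\le1$ by Lemma \ref{lem:laguerre}. Hence $\re(zg(z))>1/2$. Herglotz's theorem, applied to $2zg(z)-1$, gives the same representation with a probability measure $\rho$ on the unit circle.
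\end{proof}

\subsection{A fixed real energy}

Call a pair $(a,y)$ \emph{admissible} if $\im a_i\le0\le\im y_j$ and $a_i\ne y_j$ for all $i,j$. The following two lemmas are proved in Appendix \ref{app:boundary}.

\begin{lem}\label{lem:boundary}
For admissible $(a,y)$, the pivots are almost surely nonzero and lie in the closed upper half-plane, and
\[
\prod_k|d_k|\le2^{N^2}\prod_i(1+|a_i|)\prod_j(1+|y_j|).
\]
They are real if $a$ and $y$ are real. For $\re s>0$, the function $\Phi_s=\E\prod_kd_k^{\,s}$ is continuous on the set of admissible pairs.
\end{lem}

\begin{lem}\label{lem:separation}
Let $f_0,\dots,f_N$ be holomorphic on a half-plane $\re s\ge s_0>0$, and suppose that $|f_k(s)|\le C(1+|s|)^pR^{\re s}$. If $\sum_ke^{i\pi ks}f_k(s)\equiv0$, then all $f_k$ vanish.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\textbf{Step 1.} If the $y_j$ are large and close to the positive imaginary axis, (\ref{eq:product}) gives $\Phi_s(a;y)=\prod_jy_j^s\,K_{-s}(a;1/y)$. By Lemma \ref{lem:holo} and analytic continuation, $\Phi_s$ is symmetric in $y$ on all of $\VV$. In the same way, (\ref{eq:add}) gives
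\begin{equation}\label{eq:upper}
\Eadd\prod_i(z-c_i)^s=\Phi_s(a;z-b),\qquad\im z>0,
\end{equation}
where $\Eadd$ now acts as a compactly supported distribution.

\textbf{Step 2.} For a real admissible pair $(a,y)$, let $\nu(y)$ be the number of negative pivots and let $\delta(y)=\prod_k|d_k|$. Then
\begin{equation}\label{eq:real}
\Phi_s(a;y)=\sum_{k=0}^Ne^{i\pi ks}\,\E\big[\delta(y)^s\mathbf 1_{\{\nu(y)=k\}}\big],\qquad\re s>0.
\end{equation}
Put $\nu_z=\nu(z-b)$ and $\delta_z=\delta(z-b)$. Let $p$ be the order of the distribution $\Eadd$, and let $\re s\ge p+1$. As $\varepsilon\downarrow0$, the function $\prod_i(z+i\varepsilon-c_i)^s$ converges in $C^p$ on compact sets to $\sum_ke^{i\pi ks}D_z^s\mathbf 1_{\{n_z=k\}}$. So (\ref{eq:upper}), (\ref{eq:real}) and Lemma \ref{lem:boundary} give
\[
\sum_ke^{i\pi ks}\Big(\Eadd\big[D_z^s\mathbf 1_{\{n_z=k\}}\big]-\E\big[\delta_z^s\mathbf 1_{\{\nu_z=k\}}\big]\Big)=0.
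\]
We have
\[
D_z^s\mathbf 1_{\{n_z=k\}}=\sum_{|I|=k}\ \prod_{i\in I}(c_i-z)_+^s\prod_{i\notin I}(z-c_i)_+^s,
\]
and the $C^p$ norm of this function on a fixed compact set is at most $C(1+|s|)^pR^{\re s}$. As $\delta_z$ is bounded, Lemma \ref{lem:separation} applies, and it gives the first claim of the theorem.

\textbf{Step 3.} By Step 1 and Lemma \ref{lem:boundary}, the left side of (\ref{eq:real}) is symmetric in $y$. By Lemma \ref{lem:separation}, so is each term $\E[\delta(y)^s\mathbf 1_{\{\nu(y)=k\}}]$. Letting $s\downarrow0$, we see that $\PP(\nu(y)\ge k)$ is symmetric in $y$. This probability is nonincreasing in $y_N$, because $y_N$ enters only through the last pivot $y_N-X$. Hence it is nonincreasing in every coordinate. Passing from $z-b$ to $z'-b$ one coordinate at a time preserves admissibility, so $\PP(\nu_z\ge k)$ is nonincreasing in $z$.

Finally, by Lemma \ref{lem:laguerre}, all pivots are negative when $z<\min a_i+\min b_j$, and all are positive when $z>\max a_i+\max b_j$.
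\end{proof}

\begin{rem}
Each energy $z$ has its own chain. We do not know how to couple these chains so as to produce the correct joint law at several energies. This is why the argument stops short of the full positivity conjecture.
\end{rem}

\section{The High Temperature Limit}\label{sec:hightemp}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Write $X=X_\sigma$ and $Y=X_\tau$. We treat together the cases $Z=X+Y$, $\EE=\Eadd$, and $Z=XY$, $\EE=\Emul$.

The transform $\E(z-Z)^{-\gamma}$ determines the law of $Z$, since $(z-x)^{-\gamma}$ is a constant multiple of $\int_0^\infty v^{\gamma-1}e^{iv(z-x)}dv$. The right side of (\ref{eq:MK}) determines $\sigma$, by logarithmic differentiation. So $\rho$ is unique, and it suffices to find $\rho\in\mathcal M$ with
\begin{equation}\label{eq:goal}
\E(z-Z)^{-\gamma}=\exp\Big(-\gamma\int\log(z-x)\,\rho(dx)\Big),\qquad\im z>0.
\end{equation}

In Steps 1 and 2, we assume that $\sigma,\tau$ are compactly supported. Let $\theta=\gamma/N$ and $N\to\infty$. Choose uniformly bounded $a,b\in\R^N$ whose empirical measures tend to $\sigma,\tau$, with all $b_j>0$ in the multiplicative case. Power series converge coefficientwise below.

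\textbf{Step 1.} This step is a law of large numbers, cf. \cite{BCG}. For a bounded random variable $\xi$, put $e_\lambda(\xi)=\prod_i\E[\xi^{\lambda_i}]/\lambda_i!$. Fix $m$ variables $u_1,\dots,u_m$. By (\ref{eq:cauchy}) and (\ref{eq:MK}),
\[
\sum_\lambda P_\lambda(u)Q_\lambda(a)\longrightarrow\prod_{l=1}^m\E(1-u_lX)^{-\gamma}=\sum_\lambda m_\lambda(u)\,e_\lambda(X)\prod_i(\gamma)_{\lambda_i},
\]
where $(\gamma)_n$ is the rising factorial. Since $P_\lambda\to m_\lambda$ and $(N\theta)_\lambda\to\prod_i(\gamma)_{\lambda_i}$, it follows that $Q_\lambda(a)/(N\theta)_\lambda\to e_\lambda(X)$. The same holds for $b$ and $Y$, and for the vector $1^N$ and the constant $1$. We claim that
\begin{equation}\label{eq:LLN}
\EE[Q_\lambda(c)]/(N\theta)_\lambda\longrightarrow e_\lambda(Z).
\end{equation}
In the multiplicative case, $\EE[Q_\lambda(c)]=Q_\lambda(a)Q_\lambda(b)/Q_\lambda(1^N)$, and $e_\lambda(X)e_\lambda(Y)/e_\lambda(1)=e_\lambda(XY)$. In the additive case, (\ref{eq:bessel}) shows that the left side of (\ref{eq:LLN}) is the coefficient of $P_\lambda(u)$ in $B_a(u,0,\dots,0)B_b(u,0,\dots,0)$. This product tends to $\prod_l\E e^{u_lX}\,\E e^{u_lY}=\sum_\lambda m_\lambda(u)e_\lambda(X+Y)$. The claim follows.

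\textbf{Step 2.} Take $u_1=\dots=u_m=t$ in (\ref{eq:cauchy}) and use (\ref{eq:LLN}). For each positive integer $m$,
\[
\EE\prod_i(1-tc_i)^{-m\theta}\longrightarrow\big(\E(1-tZ)^{-\gamma}\big)^m.
\]
On both sides, the coefficient of $t^n$ is a polynomial in $m$ of degree at most $n$. So the derivatives in $m$ at $m=0$ converge as well. If $\rho_N$ denotes the probability measure of Theorem \ref{thm:onepoint}, this says that
\[
-\gamma\int\log(1-tx)\,\rho_N(dx)\longrightarrow\log\E(1-tZ)^{-\gamma}.
\]
The measures $\rho_N$ live on a common compact interval and their moments converge. Hence they converge to a compactly supported probability measure $\rho$. It satisfies (\ref{eq:goal}) for large $z$, and so for all $z$ in the upper half-plane.

\textbf{Step 3.} For general $\sigma,\tau\in\mathcal M$, replace each $\xi_i$ in the definition of the Dirichlet means by the nearest point of $[-R,R]$. The resulting variables $Z_R$ tend to $Z$ almost surely, by dominated convergence. So $F_R(z)=\E(z-Z_R)^{-\gamma}$ tends to $F(z)=\E(z-Z)^{-\gamma}$, locally uniformly for $\im z>0$.

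By Step 2, the $F_R$ have no zeros. Also $(iy)^\gamma F(iy)\to1$ as $y\to+\infty$, so $F$ has no zeros by Hurwitz's theorem. The function $g=-F'/(\gamma F)$ is a limit of Cauchy transforms of probability measures. Therefore $g(z)=\int(z-x)^{-1}\rho(dx)$ for a measure $\rho$ of mass at most $1$. Dominated convergence gives $iy\,g(iy)\to1$, so the mass equals $1$. Moreover,
\[
\frac d{dy}\log\big(y^\gamma|F(iy)|\big)=\gamma\int\frac{x^2}{y(x^2+y^2)}\,\rho(dx).
\]
Integrating over $y\ge1$ gives $\frac\gamma2\int\log(1+x^2)\rho(dx)=-\log|F(i)|<\infty$, so $\rho\in\mathcal M$. The two sides of (\ref{eq:goal}) have the same logarithmic derivative, and both are asymptotic to $z^{-\gamma}$ along the imaginary axis. Hence they are equal.
\end{proof}

\begin{rem}
The rectangular and quantized high temperature convolutions of \cite{Xu, CD} are not covered by this argument.
\end{rem}

\section{Sonine Formulas of Type $B$}\label{sec:sonine}

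For $h=m\theta$, the required measure is obtained by composing $m$ links. For other values of $h$, we instead insert the coordinates of $x$ one at a time. This takes $N$ links, and $h$ appears only in their weights.

\subsection{The construction}

Let $\mu,h>(N-1)\theta$ and $x\in[0,\infty)^N$. Put $h_k=h-(N-k)\theta$, and start from the empty vector $c^{(0)}$. For $k=1,\dots,N$, let $c^{(k)}\in\R^k$ be the result of applying the link (\ref{eq:DA}) to
\begin{equation}\label{eq:insert}
\text{the points }\big(c^{(k-1)}_1,\dots,c^{(k-1)}_{k-1},\ x_k,\ 0\big)\quad\text{with weights }\big(\theta,\dots,\theta,\ h_k,\ \mu-(k-1)\theta\big).
\end{equation}
Our assumptions on $\mu$ and $h$ say exactly that all these weights are positive. By convexity, all points stay in $[0,\|x\|]$. For $x=1^N$, this is a random recurrence for the Jacobi $\beta$-ensemble of the kind studied in \cite{FR}.

\begin{prop}\label{prop:insert}
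For $0\le k\le N$ and large $h$, we have
\[
\E\,\Pi(c^{(k)},\theta)=T_\mu T_{\mu+h_k}^{-1}\,\Pi\big((x_1,\dots,x_k),\theta\big).
\]
For $k=N$, this identity holds for all $h>(N-1)\theta$.
\end{prop}

\begin{proof}
All coefficients are rational in $h$, so it suffices to treat $h>N\theta$. Write $\Pi_k=\E\,\Pi(c^{(k)},\theta)$ and $\Psi_k=\Pi((x_1,\dots,x_k),\theta)$. We use induction on $k$, starting from $\Pi_0=\Psi_0=1$.

Take $\zeta=x_k$ in the definition of $M_s$ and $V$, so that $\Psi_k=M_\theta\Psi_{k-1}$. Put $s=\mu+h_{k-1}$ and $s'=\mu+h_k=s+\theta$. The total weight in (\ref{eq:insert}) is $s'$, and the point $0$ contributes nothing to $\Pi$. Proposition \ref{prop:weighted}, averaged over $c^{(k-1)}$, gives
\[
M_{s-\mu}\,\Pi_k=T_sT_{s'}^{-1}M_{s'-\mu}\,\Pi_{k-1}.
\]
Inserting the induction hypothesis $\Pi_{k-1}=T_\mu T_s^{-1}\Psi_{k-1}$, we get
\[
\Pi_k=T_\mu\big(T_\mu^{-1}M_{\mu-s}T_s\big)\big(T_{s'}^{-1}M_{s'-\mu}T_\mu\big)T_s^{-1}\Psi_{k-1}.
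\]
The operators $T$ commute with each other. So by Lemma \ref{lem:star}, the product of the two brackets is
\[
V\,T_\mu^{-1}T_s\,T_{s'}^{-1}T_\mu\,V^{-1}=V\,T_{s'}^{-1}T_s\,V^{-1}=T_{s'}^{-1}M_\theta T_s.
\]
Therefore $\Pi_k=T_\mu T_{s'}^{-1}M_\theta\Psi_{k-1}=T_\mu T_{s'}^{-1}\Psi_k$.
\end{proof}

The operator identity used in the last step is a Jack form of the Pfaff--Saalsch\"utz summation, cf. \cite{Ra1}.

\subsection{Proof of Theorem \ref{thm:sonine}}

\textbf{Step 1.} We show that (2) implies (1). If $h>(N-1)\theta$, take $c=c^{(N)}$ and compare the coefficients of $P_\lambda(u)$ in Proposition \ref{prop:insert}.

If $h=m\theta$, which is the case known from \cite{RV2}, apply the link (\ref{eq:DA}) to $N$ points of weight $\theta$ together with the point $0$ of weight $A-N\theta>0$. By Proposition \ref{prop:weighted}, this multiplies the average of $\Omega_\lambda$ by $(A-\theta)_\lambda/(A)_\lambda$. Start from $x$, and do this for $A=\mu+m\theta,\dots,\mu+\theta$ in turn.

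\textbf{Step 2.} We show that (1) implies (2). Take $x=1^N$. For one-row partitions, we have $\Omega_{(n)}(c)\ge\|c\|^n/P_{(n)}(1^N)$ and $\E\,\Omega_{(n)}(c)\le1$. Since $P_{(n)}(1^N)$ grows polynomially in $n$, it follows that $c\in[0,1]^N$ almost surely.

The polynomial $P_{(1^j)}$ is the elementary symmetric polynomial of degree $j$. Expanding $P_{(1^r)}(1-c)$ and using the Chu--Vandermonde identity, we get, for $1\le r\le N$,
\[
0\le\E\,P_{(1^r)}(1-c)=\binom Nr\sum_{j=0}^r(-1)^j\binom rj\prod_{i=0}^{j-1}\frac{\mu-i\theta}{\mu+h-i\theta}=\binom Nr\prod_{i=0}^{r-1}\frac{h-i\theta}{\mu+h-i\theta}.
\]
If $j\theta<h<(j+1)\theta$ for some $0\le j\le N-2$, the choice $r=j+2$ contradicts this inequality.

\textbf{Step 3.} For real $\xi,y$, all terms of the series (\ref{eq:besselB}) are nonnegative, so it can be integrated term by term. Comparing the coefficients of $P_\lambda(y^2/2)$, we see that (\ref{eq:sonine}) holds if and only if $\int\Omega_\lambda(\xi^2)\,m_x(d\xi)=\frac{(\mu)_\lambda}{(\mu+h)_\lambda}\Omega_\lambda(x^2)$ for all $\lambda$. This is statement (1), with $c=\xi^2$. \qed

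\appendix

\section{Identities for the Kernel}\label{app:kernel}

We prove Proposition \ref{prop:kernel}. Identity (\ref{eq:mul}) follows at once from (\ref{eq:def}) and the binomial series. In the other two identities, all coefficients are polynomials in $s$. So we may assume that $s>(N-1)\theta$, and that the remaining variables are real.

Let $\omega_s$ be the measure on $(0,\infty)^N$ with density proportional to $\prod_ix_i^{s-(N-1)\theta-1}\prod_{i<j}|x_i-x_j|^{2\theta}$, normalized by $\int e^{-p_1}d\omega_s=1$. We use the following Laplace transform formula, conjectured by Macdonald and proved in \cite{BF, BR}:
\begin{equation}\label{eq:laplace}
\int P_\lambda(x)B_{-y}(x)\,\omega_s(dx)=(s)_\lambda\,P_\lambda(1/y)\prod_jy_j^{-s},\qquad y\in(0,\infty)^N.
\end{equation}
For $x\in(0,\infty)^N$, the series (\ref{eq:bessel}) is dominated by $e^{\|a\|p_1(x)}$, and $0<B_{-y}(x)\le e^{-p_1(x)\min_jy_j}$. So we can sum (\ref{eq:laplace}) over $\lambda$, which gives
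\begin{equation}\label{eq:twobessel}
\int B_a(x)B_{-y}(x)\,\omega_s(dx)=\prod_jy_j^{-s}\,K_s(a;1/y),\qquad\|a\|<\min_jy_j.
\end{equation}
The left side is unchanged under $(a,y)\mapsto(a-\zeta,y-\zeta)$. With $y=1/b$, this means that
\[
K_s(a;b)=\prod_j(1-\zeta b_j)^{-s}K_s\Big(a-\zeta;\frac b{1-\zeta b}\Big).
\]
Replacing $a$ by $a+\zeta$ and exchanging the roles of $a$ and $b$, we obtain (\ref{eq:cov}).

Taking $y=1^N$ in (\ref{eq:twobessel}) gives $\prod_i(1-tc_i)^{-s}=\int B_c(tx)e^{-p_1(x)}\omega_s(dx)$, and this holds separately for each power of $t$. Apply $\Eadd$ to each coefficient and sum again. For small $t$, the result is
\[
\int B_a(tx)B_b(tx)e^{-p_1(x)}\,\omega_s(dx)=\int B_{ta}(x)B_{tb-1}(x)\,\omega_s(dx).
\]
By (\ref{eq:twobessel}) with $y=1-tb$, this equals the right side of (\ref{eq:add}). \qed

\section{Two Analytic Lemmas}\label{app:boundary}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
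We use induction on $N$. The case $N=1$ is clear, so let $N\ge2$ and consider the first link.

The pivot $d_1=\sum_iw_i(y_1-a_i)$ lies in the closed upper half-plane. Both $d_1$ and the values $q(y_j)$ are linear forms in $w$ with nonzero coefficients, so almost surely none of them vanishes. When $d_1\neq0$, we have $\im a'_j\le0$. For $\im y_1>0$ this is Lemma \ref{lem:laguerre}, and for $\im y_1=0$ it follows by continuity of the roots. Thus $(a';y_2,\dots,y_N)$ is almost surely admissible. If $a$ and $y_1$ are real, the roots $a'_j$ are invariant under conjugation, so they are real.

By Jensen's formula, $|d_1|\prod_j\max(1,|a'_j|)\le\max_{|x|=1}|q(x)|$. Hence
\begin{equation}\label{eq:mahler}
|d_1|\prod_j(1+|a'_j|)\le2^{N-1}(1+|y_1|)\prod_i(1+|a_i|).
\end{equation}
Together with the induction hypothesis, this gives the bound on $\prod_k|d_k|$.

It remains to prove continuity. Take a sequence of admissible pairs converging to an admissible pair. For almost every $w$, the pivots $d_1$ converge to a nonzero limit, and the roots $a'$ converge as multisets to an admissible limit. So the integrand in the recursion (\ref{eq:recursion}) for $\Phi_s$ converges, by the induction hypothesis. For $\re s>0$, it is uniformly bounded by the estimate just proved. Dominated convergence finishes the proof.
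\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:separation}]
The function $g(s)=f_0(s)(1+s)^{-p}R^{-s}$ is bounded and holomorphic on $\re s\ge s_0$. Since $f_0=-\sum_{k\ge1}e^{i\pi ks}f_k$, we have $|g(s_0+it)|\le C'e^{-\pi t}$ for $t>0$. Therefore
\[
\int_\R\frac{\log|g(s_0+it)|}{1+t^2}\,dt=-\infty.
\]
For a bounded holomorphic function on a half-plane, this forces $g\equiv0$. So $f_0\equiv0$. Divide the relation by $e^{i\pi s}$ and repeat.
\end{proof}

\end{document}
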